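# Zeros in a sector and infinite log-concavity: a sharp extension of Brändén's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $f=\sum f_kz^k$ put $Lf=\sum(f_k^2-f_{k-1}f_{k+1})z^k$. Brändén proved that $L$ preserves the property of having only real nonpositive zeros. We prove that $L$ also creates this property: if $f$ is real and its zeros lie within an angle $\pi/6$ of the negative axis, then $Lf$ has only real zeros. The angle is optimal. We also prove that zeros within $34.1^\circ$ force infinite log-concavity in every degree, a conclusion that fails beyond $36^\circ$. As an application, every iterate $L^rF$, $r\ge1$, of $F(z)=\xi(\frac12+\sqrt z)$ has only real zeros, unconditionally.

## 1. Introduction

Extend coefficient sequences by zero. The coefficients of $f$ are *infinitely log-concave* if every $L^rf$, $r\ge 0$, has nonnegative coefficients. Boros and Moll introduced this notion for the polynomials $P_m$ that bear their name, which are not real-rooted for $m\ge2$. Write
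$$S_\theta=\{-re^{i\alpha}: r\ge0,\ |\alpha|\le\theta\}.$$

### Previous results

Brändén [1] proved the conjecture of Fisk, McNamara–Sagan and Stanley that $L$ preserves the class of polynomials with zeros in $S_0$. Infinite log-concavity also holds when $f_k^2\ge\frac{3+\sqrt5}2f_{k-1}f_{k+1}$ for a nonnegative sequence [5, 9], and for certain Pólya frequency sequences [3].

Several major examples outside these criteria were settled in 2026.

- Xie and Zhang [11] proved that $LP_m$ is real-rooted, which settles the Boros–Moll conjecture.
- Xie, Zhang and Zhang [12] gave a sufficient condition and verified it for five families. Gu, Liu and Xie [7] then studied higher logarithmic differences of the Boros–Moll coefficients.
- Liu and Mao [8] proved that the Taylor coefficients of $\xi(\frac12+\sqrt z)$ are strictly infinitely log-concave, using saddle-point estimates and interval arithmetic.

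For general polynomials with nonreal zeros, the best result I know is Brändén's [1, Theorem 7.2]: if the zeros of $f$ lie in $S_\theta$, with $\theta<\pi/2$, then those of $Lf$ lie in $S_{2\theta}$. The angle doubles at each step, so this controls only finitely many iterates. To my knowledge, no sector of positive angle was known to force infinite log-concavity.

### New results

**Theorem 1.** *Let $f\neq0$ be a real polynomial with all its zeros in $S_\theta$.*

*(a) If $\theta\le\pi/6$, then $Lf$ has only real nonpositive zeros. This fails for every larger angle.*

*(b) If $\pi/6\le\theta<\pi/2$, then the zeros of $Lf$ lie in $S_{\theta'}$, where $\theta'\in[0,\pi)$ is given by*
$$\cos(\theta'/2)=\tfrac2{\sqrt3}\cos\theta .$$

**Theorem 2.** *Let $\theta_*=\arccos\frac{3+\sqrt{105}}{16}\approx34.11^\circ$. Let $f$ be a real polynomial with positive leading coefficient and all its zeros in $S_{\theta_*}$. Then every $L^rf$ has its zeros in $S_{\theta_*}$, and the coefficients of $f$ are infinitely log-concave. The last conclusion fails if $\theta_*$ is replaced by any angle larger than $\pi/5=36^\circ$.*

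**Corollary 3.** *Let $F$ be a real entire function of order less than $1$, with $F(0)>0$ and with infinitely many zeros, all in $S_{\pi/6}$. For every $r\ge1$, the entire function $L^rF$ belongs to the Laguerre–Pólya class, has only real negative zeros, and has strictly positive coefficients. This applies to $F(z)=\xi(\frac12+\sqrt z)$.*

The corollary contains the theorem of Liu and Mao and strengthens it from positivity of coefficients to reality of zeros.

The exact angle in Theorem 2 is not determined here; I conjecture that it is $\pi/5$. I also do not claim to recover [11], which uses the special form of $P_m$.

### Method

Theorem 1 is reduced to a statement about multiple zeros of combinations of derivatives of a Bessel function. For a minimal counterexample, second-order optimality conditions force a rigid configuration. A shortest-path argument excludes that configuration.

The reduction starts from an integral form of Brändén's identity [1, §2]. The principle that conjugate symmetry can shrink a region of zeros goes back to de Bruijn [6]. The shortest-path argument is in the spirit of Thurston's approach to the Gauss–Lucas theorem [4]. No computer calculation is used.

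## 2. A theorem on Bessel functions

For an entire function $g$ put
$$E[g]=\frac2\pi\int_{-1}^1g(iu)\sqrt{1-u^2}\,du .$$
This is real when $g$ has real coefficients. Integrating the derivative of $(1+s^2)^{3/2}g(s)$ from $-i$ to $i$ gives
$$E[(1+s^2)g'+3sg]=0. \tag{1}$$

For a real polynomial $R\ne0$, define the nonzero real entire function
$$\varphi_R(\lambda)=E[R(s)e^{\lambda s}]=R\Big(\frac d{d\lambda}\Big)\frac{2J_1(\lambda)}\lambda .$$

For $t\ge0$ put
$$w(s)=t(1+s^2),\qquad q_{a,b}(s)=(s-a)(s-b)+w(s),\qquad q_a=q_{a,a},$$
$$\Omega_t=\Big\{x+iy:\ y^2\le tx^2+\frac t{1+t}\Big\}.$$
Note that $i\notin\Omega_t$. If $a,b$ are real and $q_{a,b}$ has nonreal zeros $x\pm iy$, then
$$x=\frac{a+b}{2(1+t)},\qquad y^2=tx^2+\frac t{1+t}-\frac{(a-b)^2}{4(1+t)}. \tag{2}$$
So the zeros of $q_{a,b}$ lie in $\Omega_t$. For $t>0$, the conjugate pairs on $\partial\Omega_t$ are exactly the zeros of the polynomials $q_a$ with $a$ real.

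**Theorem 4.** *Let $0\le t<1/3$, and let $R\ne0$ be a real polynomial with all its zeros in $\Omega_t$. Then all zeros of $\varphi_R$ are real and simple.*

We need three lemmas. Let $R_r$ denote the polynomial obtained from $R$ by multiplying the imaginary parts of its zeros by $r$.

**Lemma 5.**

*(a) Let $R$ range over a compact family of real polynomials of bounded degree with $R(i)\ne0$. Each $\varphi_R$ has infinitely many zeros, and those outside a fixed disc are real and simple.*

*(b) If $R$ is real-rooted, all zeros of $\varphi_R$ are real and simple.*

*(c) Suppose that $R$ has its zeros in $\Omega_t$, and that $\varphi_{R_r}$ has no multiple real zero for $0\le r<1$. Then $\varphi_R$ has only real zeros.*

*Proof.* (a) Differentiate Hankel's expansion of $J_1$ [10, §7.21]. Uniformly for $\operatorname{Re}\lambda\ge0$ and $|\lambda|\to\infty$,
$$\varphi_R(\lambda)=\sqrt{8/\pi}\,\lambda^{-3/2}\Big(|R(i)|\cos\big(\lambda-\tfrac{3\pi}4+\arg R(i)\big)+O\big(e^{|\operatorname{Im}\lambda|}/|\lambda|\big)\Big).$$
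The other half-plane is covered by replacing $R(s)$ with $R(-s)$. By Rouché's theorem there are infinitely many zeros, and each large one is the only zero, counting multiplicity, in a disc centred on the real axis. It is therefore real and simple.

(b) The function $2J_1(\lambda)/\lambda$ lies in the Laguerre–Pólya class and has simple zeros [10, Chapter XV]. This class is preserved by $\psi\mapsto\psi'-c\psi$ for real $c$. Simplicity of zeros is preserved too, because $(\psi'/\psi)'<0$ between the zeros of $\psi$.

(c) The set of $r\in[0,1]$ for which $\varphi_{R_r}$ has only real zeros contains $0$, and it is closed by Hurwitz's theorem. It is also open at each of its points $r<1$. Indeed, nonreal zeros stay bounded by (a), and a conjugate pair converging to the real axis would produce a multiple real zero. So the set contains $1$. ∎

**Lemma 6.** *Let $\varphi,\psi$ be real entire functions. Suppose that $\varphi$ has a zero of order $m\ge2$ at $\lambda\in\mathbb R$, and that $\psi(\lambda)\ne0$. If the zeros of $\varphi+\varepsilon\psi$ near $\lambda$ are real for all small $\varepsilon>0$, then $\varphi''(\lambda)\psi(\lambda)<0$.*

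*Proof.* The functions $\varepsilon^{-1}(\varphi+\varepsilon\psi)(\lambda+\varepsilon^{1/m}u)$ converge to $\varphi^{(m)}(\lambda)u^m/m!+\psi(\lambda)$. This polynomial must be real-rooted, which forces $m=2$ and the stated sign. ∎

**Lemma 7.** *Let $R$ be a real polynomial with all its zeros in $\operatorname{Re}s>0$, and put*
$$\beta(R)=\sup_{y\in\mathbb R}\Big(-\operatorname{Re}\frac{R'(iy)}{R(iy)}\Big)\ge0 .$$
*Then every zero of $\varphi_R$ with $\operatorname{Re}\lambda>\beta(R)$ is real.*

*Proof.* Fix a closed disc $K$ in $\{\operatorname{Re}\lambda>\beta(R),\ \operatorname{Im}\lambda<0\}$. For $\lambda\in K$ let
$$P(s)=R(s)(1+\lambda s/m)^m .$$
We show that $E[P]\ne0$ throughout $K$ when $m$ is large. The lemma then follows from Hurwitz's theorem and conjugation.

For real $y$,
$$\operatorname{Re}\frac{P'(iy)}{P(iy)}=\operatorname{Re}\frac{R'(iy)}{R(iy)}+\frac{\operatorname{Re}\lambda}{|1+iy\lambda/m|^2}. \tag{3}$$
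For $|y|\ge Y$, the first term is $O(y^{-2})$ and the second is at least $y^{-2}(1/Y+|\lambda|/m)^{-2}\operatorname{Re}\lambda$. For $|y|\le Y$, the second term tends uniformly to $\operatorname{Re}\lambda$. Choosing first $Y$ and then $m$ large makes (3) positive for all $y$ and all $\lambda\in K$.

Let $\mathbb H$ be the closed left half-plane. The only zero of $P$ in $\mathbb H$ is $\zeta=-m/\lambda$, which lies in the open third quadrant. Let $G$ be a primitive of $P(s)\sqrt{1+s^2}$ on $\mathbb H$, with the root positive on the real axis. Then
$$E[P]=\frac2{\pi i}\big(G(i)-G(-i)\big).$$

Measure the lengths of paths in $\mathbb H$ by $|G'(s)|\,|ds|$. This density is continuous, vanishes only at $\pm i$ and $\zeta$, and tends to infinity with $|s|$. The resulting distance $d$ therefore gives the usual topology and has compact closed balls. Hence there is a shortest path $\gamma$ from $i$ to $-i$, and it is a simple arc.

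Every point of $\mathbb H\setminus\{\pm i,\zeta\}$ has a neighbourhood in $\mathbb H$ that $G$ maps injectively onto a convex set. At interior points this is clear. At boundary points it holds because
$$\frac d{dy}\arg G'(iy)=\operatorname{Re}\frac{P'(iy)}{P(iy)}>0 .$$
That is, the image of the upward-oriented boundary turns left, towards the image of $\mathbb H$. Since $G$ preserves lengths, it maps each subarc of $\gamma$ whose interior avoids $\zeta$ injectively onto a straight segment.

If $\gamma$ avoids $\zeta$, then $|G(i)-G(-i)|=d(i,-i)>0$.

Otherwise $|G(\pm i)-G(\zeta)|=d(\pm i,\zeta)$. Since $R$ is real and $\operatorname{Im}\zeta<0$, we have $|G'(\bar s)|<|G'(s)|$ for $s\in\mathbb H\setminus\{i\}$ with $\operatorname{Im}s>0$. Reflect the parts of the arc from $i$ to $\zeta$ that lie above the real axis. This gives a strictly shorter path from $-i$ to $\zeta$. Thus $d(-i,\zeta)<d(i,\zeta)$, and again $G(i)\ne G(-i)$. ∎

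## 3. Proof of Theorem 4

Call $(t,R,\lambda)$ *singular* if $t$ and $R$ satisfy the hypotheses of Theorem 4, $\lambda$ is real, and $\varphi_R(\lambda)=\varphi_R'(\lambda)=0$. By Lemma 5(c), it suffices to show that there is no singular triple. Suppose there is one.

### Step 1. A minimal counterexample

Let $N$ be the least degree of $R$ in a singular triple. Among singular triples of degree $N$, the infimum of $t$ is attained. To see this, take a minimizing sequence and normalize the coefficient vectors. A subsequence of the polynomials converges to some $R\neq0$ with zeros in the limiting region $\Omega_t$, so $R(i)\ne0$. The values of $\lambda$ stay bounded by Lemma 5(a). A limit triple is singular, and it has degree $N$ by minimality.

Fix this triple $(t,R,\lambda)$. By Lemma 5(b), $t>0$. We have:

> $(*)$ If $Q\ne0$ is real, $\deg Q\le N$, and the zeros of $Q$ lie in $\Omega_t$, then $\varphi_Q$ has only real zeros.

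Indeed, for $r<1$ the zeros of $Q_r$ lie in some $\Omega_{t'}$ with $t'<t$. So minimality and Lemma 5(c) apply.

For rational $h$ such that $Rh$ is a polynomial, put
$$B[h]=E[hRe^{\lambda s}],\qquad M=B[s^2]=\varphi_R''(\lambda).$$
Singularity says that $B[1]=B[s]=0$.

### Step 2. First-order conditions

Let $p$ be a real irreducible factor of $R$. The functional $g\mapsto B[g/p]$ is nonzero on the real polynomials of degree less than $\deg p$. Otherwise $B[1/p]=B[s/p]=0$ (for linear $p$, use $B[1]=0$), and $(t,R/p,\lambda)$ would be singular.

For such $g$, property $(*)$ and Lemma 6 with $\psi=\varphi_{gR/p}$ give the following:

> If $p+\varepsilon g$ has its zeros in $\Omega_t$ for all small $\varepsilon>0$, and $B[g/p]\ne0$, then $M\,B[g/p]<0$.

If $p$ were linear, or had its zeros in the interior of $\Omega_t$, this would apply to both $g$ and $-g$. That is impossible. Hence
$$R=c\prod_{j=1}^nq_j,\qquad q_j=q_{a_j},\quad a_j\in\mathbb R .$$

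Suppose $\deg g\le1$ and $g(a_j)<0$. Then $(s-a_j)^2+\varepsilon g$ is real-rooted, so $q_j+\varepsilon g$ has its zeros in $\Omega_t$ by (2). It follows that $M\ne0$. Choose the sign of $c$ so that $M>0$.

The nonzero functional $g\mapsto B[g/q_j]$ is then nonpositive on the half-plane $\{g:g(a_j)<0\}$. It must be a positive multiple of $g(a_j)$. Write the multiple as $\mu_j/w_j$, where $w_j=w(a_j)$ and $\mu_j>0$.

If $g$ has degree at most $2$ and $s^2$-coefficient $g_2$, then subtracting $g_2q_j/(1+t)$ from $g$ gives
$$B[g/q_j]=\mu_j\Big(\frac{g(a_j)}{w_j}-\frac{g_2}{1+t}\Big). \tag{4}$$
Note that $\mu_j=\mu_k$ whenever $a_j=a_k$.

### Step 3. Second-order conditions

Consider
$$\Phi(\nu,b_1,\dots,b_n)=c\,E\Big[e^{\nu s}\prod_jq_{b_j}\Big].$$
At $(\lambda,a_1,\dots,a_n)$, both $\Phi$ and its gradient vanish, by (4). Its second derivatives there are $\Phi_{\nu\nu}=M$ and
$$e_j:=\Phi_{\nu b_j}=\frac{2\mu_j}{1+t},\qquad H_{jj}:=\Phi_{b_jb_j}=\frac{2\mu_j}{w_j},$$
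$$H_{jk}:=\Phi_{b_jb_k}=4B\Big[\frac{(s-a_j)(s-a_k)}{q_jq_k}\Big]\qquad(j\ne k).$$

For real $(b_j)$ near $(a_j)$, the function $\nu\mapsto\Phi$ has two zeros and one nondegenerate local minimum near $\lambda$. The zeros are real by $(*)$, so the minimum value is at most $0$. As a function of $(b_j)$, this value therefore has a local maximum at $(a_j)$. So its Hessian $H-ee^{T}/M$ is negative semidefinite.

Test the Hessian on the vector with entry $\mu_k$ in position $j$, entry $-\mu_j$ in position $k$, and zeros elsewhere. This vector is orthogonal to $e$, and we obtain
$$H_{jk}\ge\frac{\mu_j}{w_k}+\frac{\mu_k}{w_j}\qquad(j\ne k). \tag{5}$$

### Step 4. The $a_j$ have one sign

Fix $j\ne k$ and abbreviate
$$a=a_j,\quad b=a_k,\quad\delta=b-a,\quad A=s-a,\quad C=s-b,\quad\langle g\rangle=B[g/(q_jq_k)].$$
By (4),
$$\langle Aq_k\rangle=\langle Cq_j\rangle=\langle q_jq_k\rangle=0,\qquad\langle w_jq_k+w_kq_j\rangle=\mu_j+\mu_k,$$
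and $4\langle AC\rangle=H_{jk}$.

Since $Aq_k-Cq_j=\delta(w-AC)$, we have $4\langle w\rangle=H_{jk}$ when $a\ne b$. When $a=b$, the identity $w=q_j-A^2$ gives $4\langle w\rangle=4\mu_j/w_j-H_{jk}$. By (5), in both cases
$$4\langle w\rangle\le H_{jk}. \tag{6}$$

Now let $a<b$. Comparing values at $a$ and $b$, and leading coefficients, shows that
$$w_jq_k+w_kq_j=(w_j+w_k+\delta^2)\,w+(w_j+w_k-t\delta^2)\,AC .$$
Applying $\langle\cdot\rangle$ gives
$$H_{jk}=4(\mu_j+\mu_k)/\Delta,\qquad \Delta=2w_j+2w_k+(1-t)\delta^2 .$$
So (5) reads $\mu_jw_j(4w_k-\Delta)\ge\mu_kw_k(\Delta-4w_j)$. Using $w_k-w_j=t\delta(a+b)$ and dividing by $(1+t)\delta$, we get
$$\mu_jw_j(a-\eta b)\ge\mu_kw_k(b-\eta a),\qquad\eta=\frac{1-3t}{1+t}\in(0,1). \tag{7}$$

If $a\le0\le b$, the left side is negative and the right side is positive. Hence the $a_j$ are all positive, all negative, or all zero.

If $0<a<b$, then (7) forces $a-\eta b>0$ and
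$$\frac{\mu_jw_j}{\mu_kw_k}\ge\frac{b-\eta a}{a-\eta b}\ge\frac ba .$$
Combining this with (5), which also covers the case of equal parameters, gives
$$H_{jk}\ge\frac{\mu_k}{w_j}\Big(1+\frac{a_k}{a_j}\Big)\qquad(j\ne k,\ 0<a_j\le a_k). \tag{8}$$

### Step 5. A lower bound for $\lambda$

Apply (1) to $g=Re^{\lambda s}q_j'/q_j$:
$$\lambda B\Big[\frac{(1+s^2)q_j'}{q_j}\Big]+B\Big[\frac{(1+s^2)q_j''+3sq_j'}{q_j}\Big]+\sum_{k\ne j}B\Big[\frac{(1+s^2)q_j'q_k'}{q_jq_k}\Big]=0. \tag{9}$$
In the notation of Step 4, direct expansion gives
$$\begin{aligned}
\tfrac12(1+s^2)q_j'&=sq_j+(1+as)A,\\
(1+s^2)q_j''+3sq_j'&=8(1+t)s^2-6as+2(1+t),\\
\tfrac14(1+s^2)q_j'q_k'&=(q_j+aA)(q_k+bC)+AC-tw .
\end{aligned}$$
For the last identity, use $\frac12q_j'=A+ts$ and $q_j+aA=\frac12sq_j'+t$.

By (4), the first two terms of (9) are
$$-\frac{2\lambda a_j\mu_j}{1+t}\qquad\text{and}\qquad\frac{2\mu_j(1-3t+a_j^2)}{w_j}.$$
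The $k$th summand equals $(1+ab)H_{jk}-4t\langle w\rangle$, which is at least $(1-t+ab)H_{jk}$ by (6). Therefore
$$\frac{2\lambda a_j\mu_j}{1+t}\ge\frac{2\mu_j(1-3t+a_j^2)}{w_j}+\sum_{k\ne j}(1-t+a_ja_k)H_{jk}. \tag{10}$$
The right side is positive, so $\lambda a_j>0$. Replacing $(R(s),\lambda)$ by $(R(-s),-\lambda)$ if necessary, we may assume
$$\lambda>0,\qquad0<a_1\le\dots\le a_n .$$

If $n=1$, apply (1) to $g=Re^{\lambda s}/q_1$. By (4),
$$0=B\Big[\frac{\lambda(1+s^2)+3s}{q_1}\Big]=\mu_1\Big(\frac\lambda t-\frac\lambda{1+t}+\frac{3a_1}{w_1}\Big)>0,$$
a contradiction. So $n\ge2$.

Take $j=n$ in (10), divide by $2a_n\mu_n$, and use (8):
$$\frac\lambda{1+t}>\frac{a_n}{w_n}+\sum_{k<n}\frac{1-t+a_ka_n}{2w_k}\Big(\frac1{a_k}+\frac1{a_n}\Big).$$
Since $t<1/3$ and $a_k\le a_n$, we have $1-t+a_ka_n\ge2w_k+a_ka_n/3$. The $k$th summand is therefore at least
$$\frac1{a_k}+\frac1{a_n}+\frac{a_k+a_n}{6w_k}\ \ge\ \frac1{a_k}+\frac1{a_n}+\frac{a_k}{3w_k}.$$
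As the sum is nonempty,
$$\lambda>(1+t)\sum_{k=1}^n\Big(\frac1{a_k}+\frac{a_k}{4w_k}\Big).$$

Let $x_k\pm iy_k$, with $y_k>0$, be the zeros of $q_k$. By (2), $x_k=a_k/(1+t)$ and $y_k^2\ge w_k/(1+t)^2$. Thus
$$\lambda>\sum_{k=1}^n\Big(\frac1{x_k}+\frac{x_k}{4y_k^2}\Big). \tag{11}$$

### Step 6. The contradiction

Put $\varrho=(x_k^2+y_k^2)^{1/2}$ and $Z=\varrho^2+y^2$. By the arithmetic–geometric mean inequality,
$$-\operatorname{Re}\frac{q_k'(iy)}{q_k(iy)}=\frac{2x_k}{Z+4y_k^2\varrho^2/Z-4y_k^2}\le\frac{x_k}{2y_k(\varrho-y_k)}=\frac{\varrho+y_k}{2x_ky_k}\le\frac1{x_k}+\frac{x_k}{4y_k^2}.$$
So (11) gives $\lambda>\beta(R)$.

Replacing $q_1$ by $q_1+\varepsilon$, with $\varepsilon>0$, fixes $x_1$ and increases $y_1$. Hence also $\lambda>\beta(R+\varepsilon R/q_1)$, with a margin independent of $\varepsilon$. By Lemma 7, the zeros of $\varphi_R+\varepsilon\varphi_{R/q_1}$ near $\lambda$ are real.

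Lemma 6 now gives $M\,B[1/q_1]<0$. But $M>0$ and $B[1/q_1]=\mu_1/w_1>0$. This contradiction proves Theorem 4. ∎

## 4. A stable polynomial

A polynomial is *stable* if it does not vanish when all its variables lie in the open upper half-plane. We use Brändén's criterion [2, Theorem 5.6]: a nonzero real multi-affine polynomial $\Psi$ is stable if and only if
$$\Psi_u\Psi_v-\Psi\Psi_{uv}\ge0$$
at all real points, for every pair of variables $u,v$.

**Proposition 8.** *For $0\le t\le1/3$, the polynomial*
$$\Psi=E\Big[\prod_{j=1}^nq_{a_j,b_j}(s)\prod_{l=1}^m(s-c_l)\Big]$$
*is stable in the variables $a_j,b_j,c_l$.*

*Proof.* The polynomial $\Psi$ is real and multi-affine, and the product of all its variables has coefficient $\pm1$. By Hurwitz's theorem we may assume $t<1/3$.

Take a real zero of $\Psi$, and let $R$ be the product inside the brackets. Then $E[R]=0$, so $E[sR]\ne0$ by Theorem 4. We claim that every first partial derivative of $\Psi$ at this point has the strict sign of $E[sR]$.

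Let $a$ be one of the variables, let $p$ be the factor containing it, and write $R=pT$. By counting dimensions, there is a nonzero real polynomial $V$ of degree at most $2$ with
$$E[VT]=E[sVT]=0 .$$
By Theorem 4, $V$ has a zero outside $\Omega_t$. Its zeros are therefore a pair $z,\bar z\notin\Omega_t$ with $\operatorname{Im}z>0$.

On real polynomials of degree at most $3$, the functional $g\mapsto E[gT]$ vanishes on the multiples of $V$. So it has the form $\operatorname{Im}(\kappa g(z))$ for some $\kappa\in\mathbb C$. Since $E[R]=0$, the number $\sigma=\kappa p(z)$ is real. Hence
$$E[sR]=\sigma\operatorname{Im}z,\qquad\Psi_a=\sigma\operatorname{Im}\frac{\partial_ap(z)}{p(z)} .$$

Now $\partial_ap(z)/p(z)=-1/(h(z)-a)$, where $h(z)=z$ if $p=s-a$, and $h(z)=z+w(z)/(z-b)$ if $p=q_{a,b}$. The function $h$ takes no real value on the connected set $\{\operatorname{Im}z>0\}\setminus\Omega_t$. In the second case this is because $h(z)=a'$ would mean $q_{a',b}(z)=0$. As $h(i)=i$, we get $\operatorname{Im}h(z)>0$, and the claim follows.

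Finally, fix real values of all variables except $u$ and $v$. Then $\Psi_u\Psi_v-\Psi\Psi_{uv}$ is independent of $u,v$. It is zero if $\Psi$ is constant in $u,v$. Otherwise $\Psi$ has a real zero, where the expression equals $\Psi_u\Psi_v>0$. Brändén's criterion applies. ∎

Take $t=1/3$, substitute $s=-iu$, and write the variables as $iY_j$, $iY_j'$, $iX_l$. The proposition gives
$$\int_{-1}^1\prod_j\Big((u+Y_j)(u+Y_j')+\frac{u^2-1}3\Big)\prod_l(u+X_l)\,\sqrt{1-u^2}\,du\ne0 \tag{12}$$
whenever all $Y_j,Y_j',X_l$ have positive real part.

## 5. Proofs of the main results

### Proof of Theorem 1

The first assertion of (a) is the case $\theta=\pi/6$ of (b), so we prove (b). Since $L(cz^mf)=c^2z^mLf$, we may assume $f(0)=1$. We must show that $Lf(z^2)\ne0$ on the sector
$$\Sigma=\Big\{z:\ \operatorname{Re}z>0,\ \sin^2(\arg z)<\tfrac43\cos^2\theta\Big\}=\Big\{z\neq0:\ |\arg z|<\frac{\pi-\theta'}2\Big\}.$$

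Comparing coefficients gives
$$Lf(z^2)=\frac2\pi\int_0^\pi f(ze^{i\vartheta})f(ze^{-i\vartheta})\sin^2\vartheta\,d\vartheta . \tag{13}$$
Put $u=\cos\vartheta$. For $r>0$ put $X=\frac12\big(rz+(rz)^{-1}\big)$, which has positive real part on $\Sigma$.

A linear factor $1+rz$ of $f$ contributes $2rz(u+X)$ to the integrand. A quadratic factor $1+2rz\cos\alpha+r^2z^2$, with $0<\alpha\le\theta$, contributes
$$4r^2z^2\big(u^2+2Xu\cos\alpha+X^2-\sin^2\alpha\big)=3r^2z^2\Big((u+Y)(u+Y')+\frac{u^2-1}3\Big).$$
Here $Y,Y'$ are the roots of
$$3Y^2-8XY\cos\alpha+4(X^2-D)=0,\qquad D=\tfrac34-\cos^2\alpha . \tag{14}$$

By (12), it suffices to show that both roots have positive real part for $z\in\Sigma$. This holds for large positive $z$, where their sum and product are positive. Since $\Sigma$ is connected, it remains to exclude a root $Y=iy$ with $y$ real.

Write $rz=e^{v+i\psi}$. Then $X=X_1+iX_2$, with $X_1=\cosh v\cos\psi>0$ and $X_2=\sinh v\sin\psi$. The imaginary part of (14) gives $y=X_2/\cos\alpha$. The real part then gives
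$$D=X_1^2+X_2^2-\frac{3X_2^2}{4\cos^2\alpha}=\cos^2\psi+\sinh^2v\,\Big(1-\frac{3\sin^2\psi}{4\cos^2\alpha}\Big).$$
On $\Sigma$ we have $\sin^2\psi<\frac43\cos^2\alpha$. So the last term is nonnegative, and $\cos^2\psi>\max(0,\frac43D)\ge D$. This is a contradiction, and (b) follows.

For sharpness in (a), note that
$$L(1+cz+z^2)=1+(c^2-1)z+z^2 . \tag{15}$$
With $c=2\cos\theta$ and $\pi/6<\theta\le\pi/2$, the right side has nonreal zeros. ∎

### Proof of Theorem 2

In Theorem 1(b) we have $\cos\theta'=\frac83\cos^2\theta-1$, so $\theta=\theta_*$ gives $\theta'=\theta_*$. Every $L^rf$ therefore has its zeros in $S_{\theta_*}$, and it has a positive leading coefficient. Its monic real linear and quadratic factors have nonnegative coefficients, so it does too.

Now let $\pi/5<\theta\le\pi/2$. Then $c=2\cos\theta$ lies in $I=[0,\frac{1+\sqrt5}2)$, and $c^2-1<c$ on $I$. If all iterates of $c\mapsto c^2-1$ were nonnegative, they would decrease to a fixed point in $I$. There is none. By (15), the coefficients of $1+cz+z^2$ are not infinitely log-concave. ∎

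### Proof of Corollary 3

By Hadamard's theorem, $F=F(0)\prod_j(1+\rho_jz)$. So $F$ is a locally uniform limit of real polynomials with zeros in $S_{\pi/6}$, and all its coefficients are positive.

Formula (13) shows that $L$ acts on entire functions and is continuous under locally uniform convergence. By Theorem 1(a), each $L^rF$ with $r\ge1$ is a limit of polynomials with only negative zeros. Also $L^rF(0)>0$. By the Laguerre–Pólya theorem,
$$L^rF=Ce^{az}\prod_j(1+\tau_jz),\qquad C>0,\quad a,\tau_j\ge0 .$$

Such a function is either a polynomial or has all its coefficients positive. Assume inductively that $L^{r-1}F$ has positive coefficients. If $L^rF$ were a polynomial, those coefficients would eventually form a geometric progression. This is impossible for an entire function, so all coefficients of $L^rF$ are positive.

Finally, $F(z)=\xi(\frac12+\sqrt z)$ is real entire of order $\frac12$, with $F(0)>0$. Its zeros are $(x+iy)^2$, where $\frac12+x+iy$ is a nontrivial zero of $\zeta$. Classically $|x|<\frac12$ and $|y|>2$; in fact $|y|>14$. So the zeros of $F$ lie within an angle $2\arctan\frac14<\pi/6$ of the negative axis. ∎
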